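\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Least Vacuum Energy Compatible with a Minimal Length Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized uncertainty principle (GUP) can make the zero-point energy finite, and this energy has so far been calculated one model at a time. We determine its exact minimum over all algebras $[x_i,p_j]=i\hbar F_{ij}(p)$ in which $F$ is symmetric and positive and does not enhance the density of states. Neither isotropy nor commuting coordinates are assumed. If $\ell$ is the smallest root-mean-square radius of a state, one massless bosonic degree of freedom has vacuum energy density
\[
\rho\;\geq\;\frac{(81\pi/16)^{4/3}}{16\pi^2}\,\frac{\hbar c}{\ell^4}\;\simeq\;0.253\,\frac{\hbar c}{\ell^4}.
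\]
Exactly one deformation attains this value, and we give it explicitly. The result extends to every dimension and every increasing dispersion relation. It follows, by optimal transport, from a sharp inequality between the minimal length and the number of states per unit volume. At equal minimal length, no such GUP lowers the vacuum energy of the quadratic model by more than a factor $2.03$. Matching the observed cosmological constant by this mechanism requires $\ell\geq 62\,\mu$m.
\end{abstract}

\noindent\textbf{Keywords:} Quantum gravity, Minimal length, Noncommutative geometry, Cosmological constant

\section{Introduction}
\label{sec1}

The cosmological constant $\Lambda$ entered general relativity in 1917 \cite{Einstein} and became a measured quantity with the discovery of the accelerated expansion \cite{Riess,Perlmutter}. The PLANCK data correspond to an energy density $\rho_{\rm obs}\simeq 2.55\times10^{-47}\,{\rm GeV}^4/(\hbar c)^3$ \cite{Planck}. The zero-point energies of a quantum field, summed up to the Planck scale, exceed this by about $120$ orders of magnitude \cite{Zeldovich,Weinberg}.

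A minimal length changes that sum, because it reduces the number of states at high momentum. For the quadratic generalized uncertainty principle (GUP) of Kempf, Mangano and Mann (KMM) \cite{KMM}, with parameter $\beta$, Chang, Minic, Okamura and Takeuchi \cite{Chang} obtained a finite result, which for a massless field is
\begin{equation}
\rho_{\rm KMM}=\frac{c}{16\pi^2\hbar^3\beta^2}. \label{rhoKMM}
\end{equation}
Diab and Tawfik \cite{DT} estimated $\beta_0=\beta M_p^2c^2\lesssim 8.89\times10^{60}$ from the event GW170817. At that limit, Eq.~(\ref{rhoKMM}) gives $1.78\times10^{-48}\,{\rm GeV}^4/(\hbar c)^3$, and they proposed this as a possible solution of the problem. The calculation has also been carried out for linear-quadratic \cite{Vagenas}, exponential \cite{Miao} and maximal-momentum \cite{Pedram,Hamil} algebras, with reported values as low as $0.028\,\rho_{\rm KMM}$ \cite{Hamil}. Chang et al.\ remarked that a different commutator should only move the effective cut-off. They gave no bound relating that cut-off to the minimal length.

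Such a relation is known in one dimension, where $[x,p]=i\hbar f(p)$ has the minimal length $\pi\hbar/\!\int dp/f$ \cite{MNT,Abdelkhalek}. Bosso, Petruzziello and Wagner \cite{BPW} extended it to a single coordinate of an isotropic noncommutative model, for which it fixes the range of the wave number along one axis. The vacuum energy, however, depends on the whole of momentum space. In more than one dimension this space is in general curved \cite{Wagner}, and no change of momentum variables makes the algebra canonical.

In the present work we minimize the vacuum energy over all deformations at a fixed minimal length. Eq.~(\ref{rhoKMM}) is thereby replaced by a model-independent bound with the best constant, and the one-dimensional relation is extended to a sharp inequality in any dimension. To our knowledge both results are new, even for isotropic algebras. Our tool is the combination of a transport map with the arithmetic--geometric mean inequality. This idea goes back to Gromov's proof of the isoperimetric inequality \cite{Gromov}. It was applied to Sobolev and Gagliardo--Nirenberg inequalities by Cordero-Erausquin, Nazaret and Villani \cite{CNV} and, closest to our use of it, to positive symmetric matrix fields by Serre \cite{Serre}.

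Section \ref{sec2} defines the algebras and their minimal length. In section \ref{sec3}, we bound the minimal length by the volume of momentum space and analyze the case of equality. Section \ref{sec4} converts this into a bound on the number of states. Section \ref{sec5} derives the least vacuum energy and compares it with the known models and with observation. Section \ref{sec6} contains the conclusions.

\section{The Approach: General Deformations of the Heisenberg Algebra}
\label{sec2}

Let the momentum range over a connected open set $\Omega\subset\R^D$, bounded or not. We consider
\begin{equation}
[x_i,p_j]=i\hbar F_{ij}(p),\qquad [p_i,p_j]=0, \label{algebra}
\end{equation}
where the real matrix $F(p)$ is \emph{symmetric, positive definite and locally Lipschitz} on $\Omega$. These assumptions hold throughout, and repeated indices are summed. Symmetry is automatic if the algebra is covariant under rotations and reflections, since then
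\begin{equation}
F_{ij}=f(|p|)\,(\delta_{ij}-\hat p_i\hat p_j)+h(|p|)\,\hat p_i\hat p_j,\qquad \hat p=p/|p|. \label{isotropic}
\end{equation}
The KMM algebra has $f=h=1+\beta p^2$.

The positions act on $L^2(\Omega,d^Dp;\mathbb{C}^N)$ as
\begin{equation}
x_i=i\hbar L_i+A_i(p),\qquad L_i=F_{ij}\partial_j+\tfrac12(\partial_jF_{ij}),\qquad \partial_j=\partial/\partial p_j. \label{rep}
\end{equation}
The $A_i$ are arbitrary locally bounded Hermitian matrices, which allow for spin terms. This is the general symmetric first-order operator satisfying Eq.~(\ref{algebra}), after any weight in the scalar product has been absorbed into the wave function. No condition is placed on $[x_i,x_j]$. In the explicit examples we take $N=1$ and $A_i=0$.

A state is a normalized Lipschitz function with compact support in $\Omega$. We define
\begin{equation}
(\Delta x)^2=\sum_{i=1}^D\big\|(x_i-\langle x_i\rangle)\psi\big\|^2,\qquad \ell=\inf_\psi\Delta x. \label{ell}
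\end{equation}
Thus $\ell$ measures localization in all directions at once. It is unchanged if we admit mixtures, or limits of states in the graph norm of the $x_i$. For bounded $\Omega$ this amounts to the usual Dirichlet condition \cite{BPW}.

If $\Omega=\R^D$ and $|F|\leq C(1+p^2)$, these limits include every smooth $\psi\in L^2$ with $x_i\psi,\,p_i\psi\in L^2$. To see this, multiply $\psi$ by a smooth cut-off $\chi(p/P)$. The additional term in $x_i\psi$ is supported in $P\leq|p|\leq2P$ and is bounded there by a constant times $|p||\psi|$, so it tends to zero in $L^2$.

Finally, we introduce the weight and the volume of momentum space,
\begin{equation}
w(p)=\frac{1}{\det F(p)},\qquad \V=\int_\Omega w\,d^Dp, \label{volume}
\end{equation}
and set $w=0$ outside $\Omega$. The volume of the unit sphere $S^D$ is denoted by $\sigma_D$, so that $\sigma_3=2\pi^2$.

\section{Lower bound on the minimal length from optimal transport}
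\label{sec3}

Suppose that $\V<\infty$. Let $b$ be the parameter of the KMM algebra that has the same volume. By stereographic projection,
\begin{equation}
\V=\int_{\R^D}\frac{d^Dy}{(1+by^2)^D}=\frac{\sigma_D}{(4b)^{D/2}}. \label{b}
\end{equation}
We shall use two published results.
\begin{itemize}
\item[(i)] Let $w,q\geq0$ be integrable functions on $\R^D$ with the same positive integral. There is a convex function $\Phi:\R^D\to\R\cup\{+\infty\}$ whose gradient $T=\nabla\Phi$ carries the measure $w\,d^Dp$ to $q\,d^Dy$. The map $T$ is unique $w$-almost everywhere, and no moment condition is needed \cite{Brenier,McCann95}. Moreover, $w=q(T)\det H$ holds $w$-almost everywhere, where $H$ is the pointwise (Alexandrov) Hessian of $\Phi$ \cite[Sec.~4]{McCann97}.
\item[(ii)] In the interior of the set where a convex function is finite, its distributional Hessian is a matrix of Radon measures, $d\Phi_{ij}=H_{ij}\,d^Dp+d\Phi^s_{ij}$. Both $H$ and the singular part $\Phi^s$ are positive semidefinite \cite[Secs.~6.3, 6.4]{EG}.
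\end{itemize}

First, we construct a new momentum variable. Apply (i) to the weight (\ref{volume}) and to $q=(1+by^2)^{-D}$. The function $\Phi$ is finite almost everywhere in $\Omega$, so each point of $\Omega$ is interior to a simplex with vertices at which $\Phi$ is finite. By convexity, $\Phi$ is locally Lipschitz in $\Omega$, and $T$ is locally bounded. The Jacobian equation in (i) becomes
\begin{equation}
\det\big(F^{1/2}HF^{1/2}\big)=(1+bT^2)^D .
\end{equation}
The matrix on the left is positive semidefinite. The arithmetic--geometric mean inequality for its eigenvalues gives
\begin{equation}
\tr(FH)\geq D\,(1+bT^2)\quad\text{almost everywhere in }\Omega. \label{amgm}
\end{equation}
Together with (ii), this shows that
\begin{equation}
d\mu=\big[\tr(FH)-D(1+bT^2)\big]\,d^Dp+F_{ij}\,d\Phi^s_{ij} \label{mu}
\end{equation}
is a sum of two nonnegative measures. For every compactly supported Lipschitz function $g$ on $\Omega$,
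\begin{equation}
\int g\,d\mu=-\int T_i\,\partial_j(F_{ij}g)\,d^Dp-D\int(1+bT^2)\,g\,d^Dp. \label{parts}
\end{equation}
This follows by applying the definition of the distributional Hessian to mollifications of $F_{ij}g$ and passing to the limit.

Second, we derive the uncertainty relation between $x$ and $T$. The scalar product is antilinear in its first entry. Eq.~(\ref{rep}) gives ${\rm Re}\,[(L_i\psi)^\dagger\psi]=\frac12\partial_j(F_{ij}|\psi|^2)$. The terms containing $A_i$ and $\langle x_i\rangle$ are real and drop out of the following imaginary part:
\begin{align}
2\,{\rm Im}\,\big\langle(x_i-\langle x_i\rangle)\psi,\,T_i\psi\big\rangle
&=-\hbar\int T_i\,\partial_j\big(F_{ij}|\psi|^2\big)\,d^Dp \nonumber\\
&=\hbar D\big(1+b\langle T^2\rangle\big)+\hbar\int|\psi|^2d\mu. \label{im}
\end{align}
We insert this into $\|u+i\kappa v\|^2=\|u\|^2+\kappa^2\|v\|^2-2\kappa\,{\rm Im}\langle u,v\rangle$. For $\kappa=D\hbar b$, the terms with $\langle T^2\rangle$ cancel, and every state obeys the exact identity
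\begin{equation}
(\Delta x)^2=D^2\hbar^2b+\sum_i\big\|(x_i-\langle x_i\rangle+i\kappa T_i)\psi\big\|^2+D\hbar^2b\int|\psi|^2d\mu. \label{identity}
\end{equation}
The last two terms are nonnegative. Therefore
\begin{equation}
\boxed{\;\ell\;\geq\;D\hbar\sqrt b\;=\;\frac{D\hbar}{2}\left(\frac{\sigma_D}{\V}\right)^{1/D}.\;} \label{main1}
\end{equation}
The connectedness of $\Omega$ has not been used so far. For $D=1$, the right-hand side is the minimal length of Ref.~\cite{MNT}. The constant $\frac D2\sigma_D^{1/D}$ also appears in the conformal bounds on Dirac eigenvalues of the sphere \cite{Hijazi,Baer}.

Third, we check that the constant is optimal. For the KMM algebra, $b=\beta$, $T=p$ and $\mu=0$. The real function $\psi\propto(1+\beta p^2)^{-(D+1)/2}$ solves $(x_i+i\kappa p_i)\psi=0$. It has $\langle x_i\rangle=0$ and finite $\langle p^2\rangle$, so it is a limit of states as in section \ref{sec2}. Eq.~(\ref{identity}) gives
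\begin{equation}
\ell_{\rm KMM}=D\hbar\sqrt\beta, \label{ellKMM}
\end{equation}
which is the familiar value $\hbar\sqrt{D\beta}$ per component \cite{Kempf97}. It saturates Eq.~(\ref{main1}).

Fourth, we show that equality forces the KMM commutator. Assume $\ell=D\hbar\sqrt b$. A minimizing state is not known to exist, so we take states $\psi_k$ with $(\Delta x)_k\to\ell$. By Eq.~(\ref{identity}),
\begin{equation}
r_{k,i}:=(x_i-\langle x_i\rangle_k+i\kappa T_i)\psi_k\to0\ \text{ in }L^2,\qquad \int|\psi_k|^2d\mu\to0. \label{deficit}
\end{equation}
Put $u_k=|\psi_k|$. Where $u_k>0$, we have ${\rm Im}(\psi_k^\dagger r_{k,i})=u_k(\hbar L_iu_k+\kappa T_iu_k)$. Where $u_k=0$, its gradient vanishes almost everywhere. Hence $|\hbar L_iu_k+\kappa T_iu_k|\leq|r_{k,i}|$, and
\begin{equation}
\nabla u_k-Zu_k\to0\ \text{ in }L^2_{\rm loc},\qquad Z=-F^{-1}\big(\tfrac12\,{\rm div}F+DbT\big).
\end{equation}
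Since $Z$ is locally bounded, the sequence is bounded in $H^1_{\rm loc}$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$, and then by the last equation in $H^1_{\rm loc}$. Its limit $u\geq0$ satisfies $\nabla u=Zu$.

The limit cannot vanish identically. Choose a compact set $K\subset\Omega$ with $\int_{\Omega\setminus K}w\leq2^{-D}\V$, and a function $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ that equals $1$ near $K$. By Eq.~(\ref{main1}), the minimal length of the open set $\Omega\setminus K$ is at least $2\ell$. A variance is at most the second moment about any point, so
\begin{equation}
2\ell\,\|(1-\chi)\psi_k\|\leq\Big(\sum_i\big\|(x_i-\langle x_i\rangle_k)(1-\chi)\psi_k\big\|^2\Big)^{1/2}\leq(\Delta x)_k+\hbar\,\big\|\,|F\nabla\chi|\,u_k\big\|.
\end{equation}
If $u$ were zero, the limit of this inequality would be $2\ell\leq\ell$, which is impossible because $\ell>0$.

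Next, $|\nabla\ln(u+\epsilon)|\leq|Z|$ for every $\epsilon>0$. Thus $u$ is locally Lipschitz, and $u(p)\leq Cu(p')$ for any two points of a closed ball in $\Omega$, with $C$ depending on the ball. The zero set of $u$ is therefore open and closed, and $u>0$ everywhere.

For any $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, the functions $\chi u_k^2$ converge to $\chi u^2$ in $W^{1,1}$. Eqs.~(\ref{parts}) and (\ref{deficit}) give $\int\chi u^2d\mu=0$, and so $\mu=0$. As $F$ is positive definite, this means that $\Phi^s=0$ and that Eq.~(\ref{amgm}) is an equality. All eigenvalues of $F^{1/2}HF^{1/2}$ then equal $1+bT^2$. Consequently, $T$ has a locally bounded weak derivative,
\begin{equation}
\nabla T=(1+bT^2)\,F^{-1}. \label{rigid}
\end{equation}
It follows that $T$ is continuous, and hence of class $C^1$. It is also one-to-one, because $T(p)=T(p')$ would make $\Phi$ affine between $p$ and $p'$, whereas its Hessian at $p$ is positive definite. Finally,
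\begin{equation}
[x_i,T_j]=i\hbar F_{ik}\partial_kT_j=i\hbar\,(1+bT^2)\,\delta_{ij}.
\end{equation}
\emph{An algebra that saturates Eq.~(\ref{main1}) is thus brought to the KMM commutator by a change of momentum variables.}

\section{Liouville theorem and the least number of states}
\label{sec4}

In the classical limit, Eq.~(\ref{rep}) becomes $x_i=F_{ij}(p)\xi_j+A_i(p)$, where $(\xi,p)$ are canonical variables. The phase-space volume preserved by every Hamiltonian flow is $d^D\xi\,d^Dp=d^Dx\,d^Dp/\det F$. For each internal degree of freedom, the number of states per unit spatial volume is therefore
\begin{equation}
dn=\frac{1}{(2\pi\hbar)^D}\,\frac{d^Dp}{\det F(p)}. \label{dn}
\end{equation}
This is the standard weight of Refs.~\cite{Chang,Fityo}, and we adopt it here.

A different weight, read off from the scalar product, was suggested in Ref.~\cite{Bishop}. We note that Eq.~(\ref{dn}) also follows from a quantum count. For smooth coefficients, $x^2=\sum_ix_i^2$ is an elliptic operator with principal symbol $|F\xi|^2$. The leading local heat-kernel asymptotics \cite{Gilkey} give, per internal component,
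\begin{equation}
\langle p|e^{-tx^2}|p\rangle\sim\int\frac{d^D\xi}{(2\pi\hbar)^D}\,e^{-t|F\xi|^2}=\frac{(\pi/t)^{D/2}}{(2\pi\hbar)^D\det F(p)},\qquad t\to0.
\end{equation}
Dividing by the volume $(\pi/t)^{D/2}$ of the spatial window $e^{-tx^2}$ reproduces Eq.~(\ref{dn}).

The total density of states is $n=\V/(2\pi\hbar)^D$. Section \ref{sec3} now yields our first result.

\medskip
\noindent\textbf{Result 1.} \emph{Every algebra of section \ref{sec2} satisfies}
\begin{equation}
n\geq\sigma_D\left(\frac{D}{4\pi\ell}\right)^D,\qquad\text{that is,}\qquad n\geq\frac{27}{32\pi\,\ell^3}\quad\text{for }D=3. \label{nbound}
\end{equation}
\emph{In particular, $n=\infty$ if $\ell=0$. The KMM algebra attains equality. Any algebra that attains equality with $\ell>0$ has the KMM commutator in suitable momentum variables.}

\section{The cosmological constant problem for an arbitrary GUP}
\label{sec5}

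Let $E(|p|)$ be the energy of a mode. We assume only that it is nondecreasing, and positive for $p\neq0$. This covers massless and massive particles, as well as the modified dispersion relation of Ref.~\cite{DT}. One bosonic degree of freedom has the zero-point energy density
\begin{equation}
\rho=\frac{1}{2(2\pi\hbar)^D}\int_\Omega E(|p|)\,\frac{d^Dp}{\det F(p)}. \label{rho}
\end{equation}
A rescaling of $p$ changes the mode energies without changing $\ell$, so the momentum has to be normalized. We require that the deformation \emph{does not enhance the density of states},
\begin{equation}
\det F\geq1. \label{det}
\end{equation}
This holds for the models of Refs.~\cite{KMM,Chang,DT,Miao,Pedram,Hamil}, and it will be relaxed below.

First, we derive the bound. If $\V=\infty$, then $\rho=\infty$, because $w\leq1$ leaves infinite weight outside any ball. We may thus assume $\V<\infty$, which implies $\ell>0$. Let $B$ be the ball $|p|<p_*$ with volume
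\begin{equation}
|B|=\sigma_DR^D,\qquad R=\frac{D\hbar}{2\ell}. \label{pstar}
\end{equation}
Eq.~(\ref{main1}) states that $\V\geq|B|$. With $E_*=E(p_*)$ and the indicator function $1_B$, we write
\begin{equation}
\int Ew\,d^Dp-\int_BE\,d^Dp=\int(E-E_*)(w-1_B)\,d^Dp+E_*\big(\V-|B|\big). \label{bathtub}
\end{equation}
In the integral on the right, both factors are nonpositive inside $B$ and nonnegative outside it. Both terms on the right are therefore nonnegative, and $\int Ew\geq\int_BE$.

Second, we construct an algebra for which both terms vanish. Start from the KMM algebra with momentum $y$ and parameter $b=1/(4R^2)$. By Eq.~(\ref{ellKMM}), its minimal length is $\ell$. Define a radial map $p=G(y)$ by
\begin{equation}
|y|=2R\tan\frac\theta2,\qquad |p|^D=DR^D\int_0^\theta\sin^{D-1}s\,ds,\qquad 0\leq\theta<\pi. \label{G}
\end{equation}
Both radii extend to odd analytic functions of $\theta$ with slope $R$ at the origin, and $|p|\to p_*$ as $\theta\to\pi$. Thus $G$ is a diffeomorphism of $\R^D$ onto $B$. The associated unitary change of variables preserves compact supports, the form (\ref{rep}) and the value of $\ell$. The new commutator matrix is $F_*=(1+by^2)\nabla G$. It has the form (\ref{isotropic}), with
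\begin{equation}
f_*=\frac{|p|}{R\sin\theta},\qquad h_*=\frac1R\frac{d|p|}{d\theta}=f_*^{\,1-D}. \label{Fstar}
\end{equation}
Hence $F_*(0)=\one$ and $\det F_*=1$ on $B$. For this algebra $w=1_B$, as required. In three dimensions, $|p|^3=\frac32R^3(\theta-\sin\theta\cos\theta)$, and at low momentum
\begin{equation}
[x_i,p_j]=i\hbar\left[\Big(1+\tfrac25bp^2\Big)\delta_{ij}-\tfrac65b\,p_ip_j+O(b^2p^4)\right].
\end{equation}

Third, we prove uniqueness for strictly increasing $E$. If both terms in Eq.~(\ref{bathtub}) vanish, then $w=1_B$ almost everywhere and Eq.~(\ref{main1}) is saturated. So $\Omega$ is the ball $B$ up to a null set, and Eq.~(\ref{rigid}) holds. The map $G^{-1}$ is radial and increasing, and is therefore the gradient of a convex function. It carries $1_B\,d^Dp$ to $(1+by^2)^{-D}d^Dy$. The uniqueness in (i) gives $T=G^{-1}$, and Eq.~(\ref{rigid}) gives $F=F_*$. We have proved our main result.

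\medskip
\noindent\textbf{Result 2.} \emph{Every algebra of section \ref{sec2} with $\det F\geq1$ and minimal length $\ell>0$ satisfies}
\begin{equation}
\rho\geq\frac{1}{2(2\pi\hbar)^D}\int_{|p|<p_*}E(|p|)\,d^Dp, \label{general}
\end{equation}
\emph{with $p_*$ given by Eq.~(\ref{pstar}). If $\ell=0$, then $\rho=\infty$. The deformation (\ref{Fstar}) attains equality for every $E$. For strictly increasing $E$ it is the only one, up to a null set of momenta. For $D=3$ one has $p_*=(81\pi/16)^{1/3}\hbar/\ell$, and $E=c|p|$ gives}
\begin{equation}
\boxed{\;\rho\;\geq\;C_*\frac{\hbar c}{\ell^4},\qquad C_*=\frac{(81\pi/16)^{4/3}}{16\pi^2}\simeq0.2533.\;} \label{main2}
\end{equation}

Table \ref{tab} compares this minimum with individual models, for which $\rho=\frac{c}{4\pi^2\hbar^3}\int p^3w\,dp$. The geodesic model is obtained by taking $|p|=R\theta$ in Eq.~(\ref{G}), which gives $f=\theta/\sin\theta$ and $h=1$. For the sharp cut-off, $\ell$ follows from the lowest Dirichlet eigenvalue of a ball.

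The commutator written in Ref.~\cite{DT} has $\det F=(1+\beta p^2)^2(1+3\beta p^2)$, although the KMM weight was used there, so we list it separately. Its trace is $3+5\beta p^2$. Repeating Eq.~(\ref{im}) with $T=p$ and completing the square with $\kappa=5\hbar\beta$ gives $\ell^2\geq15\hbar^2\beta$, with equality for $\psi\propto(1+3\beta p^2)^{-5/3}$. The last three rows follow from Eq.~(\ref{main1}), with $\V=(\pi/3\beta)^{3/2}$, $64\pi/(315\beta^{3/2})$ and $\pi/(15\alpha^3)$, respectively.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Deformation & $\ell/\hbar$ & $16\pi^2\hbar^3\rho/c$ & $16\pi^2\rho\,\ell^4/\hbar c$\\
\hline
Optimal, Eq.~(\ref{Fstar}) & $3/(2R)$ & $(3\pi/2)^{4/3}R^4$ & $40.0$\\
Geodesic & $3/(2R)$ & $\pi^2R^4$ & $50.0$\\
$(1+\beta p^2)\delta_{ij}$ \cite{KMM,Chang} & $3\sqrt\beta$ & $1/\beta^2$ & $81$\\
$\delta_{ij}$ on $|p|<P$ & $\pi/P$ & $P^4$ & $97.4$\\
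$(1+\beta p^2)\delta_{ij}+2\beta p_ip_j$ \cite{DT} & $\sqrt{15\beta}$ & $(2-\ln3)/(2\beta^2)$ & $101.4$\\
$e^{\beta p^2}\delta_{ij}$ \cite{Nouicer} & $\geq3.96\sqrt\beta$ & $2/(9\beta^2)$ & $\geq54.7$\\
$\delta_{ij}/(1-\beta p^2)$ \cite{Pedram} & $\geq4.70\sqrt\beta$ & $1/(10\beta^2)$ & $\geq49.1$\\
$\delta_{ij}/(1-\alpha|p|)$ \cite{CH,Hamil} & $\geq6.82\,\alpha$ & $1/(35\alpha^4)$ & $\geq62.0$\\
\hline
\end{tabular}
\caption{Minimal length and massless vacuum energy in three dimensions.}
\label{tab}
\end{table}

At equal minimal length, every algebra covered by Result 2 has $\rho\geq0.493\,\rho_{\rm KMM}$. The much smaller ratio of Ref.~\cite{Hamil} arises from setting $\alpha=\sqrt\beta$, a choice that more than doubles the three-dimensional minimal length.

We next examine the two hypotheses on $F$, for $D=3$ and $E=c|p|$. If only $\det F\geq\delta>0$ is known, we apply Eq.~(\ref{main2}) to the momentum $\delta^{-1/3}p$ and obtain
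\begin{equation}
\rho\geq\delta^{1/3}\,C_*\,\hbar c/\ell^4. \label{delta}
\end{equation}
The linear-quadratic GUP \cite{ADV,Vagenas} has $f=1-\alpha|p|+\alpha^2p^2$ and $h=1-2\alpha|p|+4\alpha^2p^2$. Both are at least $3/4$, so this model is covered with $\delta^{1/3}=3/4$. Under the stronger requirement $F\geq\one$, the geodesic model shows that the best constant lies between $C_*$ and $81/256\simeq0.3164$.

The symmetry of $F$ cannot simply be dropped. Let $x_i/(i\hbar)$ be the orthonormal left-invariant vector fields of the sphere $SU(2)$ of radius $R$. Write them in the volume-preserving chart $p$ of Eq.~(\ref{G}), with $\theta$ the polar angle from the identity. Then $\det F=1$ and $\rho$ is finite, but $F$ has a parity-violating antisymmetric part. The fields are divergence free, so real states have $(\Delta x)^2=\hbar^2\int_{S^3}|\nabla\psi|^2$. A constant function cut off within a distance $\epsilon$ of the antipode makes this $O(\epsilon)$, and hence $\ell=0$.

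Finally, we turn to the observed value. The PLANCK parameters $\Omega_\Lambda=0.6889$ and $H_0=67.66~{\rm km\,s^{-1}Mpc^{-1}}$ \cite{Planck} give $(\hbar c/\rho_{\rm obs})^{1/4}\simeq88\,\mu$m. By Eq.~(\ref{main2}), the zero-point energy of $N$ bosonic degrees of freedom, massless or massive, can be as small as $\rho_{\rm obs}$ only if
\begin{equation}
\ell\geq\left(\frac{NC_*\hbar c}{\rho_{\rm obs}}\right)^{1/4}\simeq62\,N^{1/4}\;\mu{\rm m}. \label{obs}
\end{equation}
For massless fields this threshold is attained. The value $\beta_0=8.89\times10^{60}$ of Ref.~\cite{DT} corresponds, for the KMM algebra, to $\ell=3\ell_p\sqrt{\beta_0}\simeq0.14$~mm, where $\ell_p$ is the Planck length. Eq.~(\ref{obs}) shows that no other deformation in our class avoids such a macroscopic length.

Conversely, $\ell\leq\Delta x$ for every state. If the algebra admits even one state of atomic size, $\Delta x\leq10^{-10}$~m, then $\rho>10^{23}\rho_{\rm obs}$. A Planckian minimal length gives $\rho>10^{122}\rho_{\rm obs}$.

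\section{Conclusions}
\label{sec6}

For every deformation of the Heisenberg algebra with a symmetric positive matrix $F(p)$, the minimal length fixes a least number of states per unit volume, Eq.~(\ref{nbound}). Equality singles out the quadratic KMM commutator. When the density of states is not enhanced, the minimal length also fixes a least vacuum energy, Eqs.~(\ref{general}) and (\ref{main2}). For any strictly increasing dispersion relation, this minimum is attained only by the deformation (\ref{Fstar}). The derivation is nonperturbative and holds in any dimension, with anisotropy, spin terms and noncommuting coordinates.

The freedom to choose the GUP is therefore worth at most a factor $2.03$ relative to Eq.~(\ref{rhoKMM}). A GUP of this class that is common to all fields and allows states of atomic size cannot reduce the zero-point sum to the observed value. One that acts on the graviton alone needs a minimal length of at least $74\,\mu$m for the two polarizations.

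These conclusions concern the sum (\ref{rho}), which is the quantity identified with the cosmological constant in Refs.~\cite{Chang,DT,Vagenas,Pedram,Hamil}. They do not address a bare counterterm, cancellations between bosons and fermions, position-dependent commutators, or prescriptions that omit the low-momentum modes \cite{Miao}. A solution based on a microscopic minimal length has to use some such additional ingredient, or give up one of the hypotheses on $F$.

\end{document}
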